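\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\kb}{\bar{k}}
\DeclareMathOperator{\LN}{LN}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{Specialisation of Lang-N\'eron groups without cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kahn and Liu on the specialisation of Lang-N\'eron groups to a general hyperplane section. It applies Bertini's theorem to the covers obtained by dividing finitely many points by one well-chosen prime. The proof also shows that the specialisation maps are injective in every characteristic, with no exceptional $p$-group.
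\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Let $k$ be a field of exponential characteristic $p$, let $B$ be a smooth geometrically connected $k$-variety with function field $K$, and let $A$ be an abelian variety over $K$, with Chow trace $C=\Tr_{K/k}A$. The group $C(k)$ embeds in $A(K)$, and by the Lang-N\'eron theorem (\cite{LN}, \cite[Theorem 7.1]{Conrad}) the quotient
\[ \LN(A,K/k)=A(K)/C(k) \]
is finitely generated.

Consider a geometrically integral divisor $h\subset B$, with function field $E$, and let $R$ be the local ring of $B$ at its generic point. Suppose that $A$ has good reduction at $h$, that is, extends to an abelian scheme $\sA$ over $R$. Put $A_h=\sA_E$ and $C_h=\Tr_{E/k}A_h$. Points are specialised by the map $\varphi\colon A(K)=\sA(R)\to A_h(E)$. The canonical homomorphism $C_K\to A$ reduces to a homomorphism $C_E\to A_h$, which corresponds to a $k$-homomorphism $\varphi_0\colon C\to C_h$. These maps form a morphism of short exact sequences \cite[\S1]{KL}:
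\begin{equation}\label{sp}
\begin{gathered}
\xymatrix{
0\ar[r] & C(k)\ar[r]\ar[d]^{\varphi_0(k)} & A(K)\ar[r]\ar[d]^{\varphi} & \LN(A,K/k)\ar[r]\ar[d]^{\psi} & 0\\
0\ar[r] & C_h(k)\ar[r] & A_h(E)\ar[r] & \LN(A_h,E/k)\ar[r] & 0.
}
\end{gathered}
\end{equation}

\begin{thm}\label{main}
Suppose that $B$ is projective of dimension $d\geq 2$. Fix an embedding $B\hookrightarrow\bP^n_k$, and let $\cP$ be the space of hyperplanes of $\bP^n_k$. There is a dense open subset $\cU\subset\cP$ such that, for all $H\in\cU(k)$,
\begin{enumerate}[label={\rm(\alph*)}]
\item $h=H\cap B$ is smooth and geometrically connected, of dimension $d-1$;
\item $A$ has good reduction at $h$;
\item the three vertical maps in \eqref{sp} are injective;
\item $\varphi_0$ is an isogeny with infinitesimal kernel. In particular its degree is a power of $p$, and it is an isomorphism in characteristic $0$.
\end{enumerate}
\end{thm}

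This contains the theorem of Kahn and Liu \cite[Theorem 1.1]{KL}, in which the kernels in (c) are finite $p$-groups and $\varphi_0$ is a $p$-isogeny, and which settled \cite[Conjecture 6.3]{Kahn}. (For finite $k$, where $\cU(k)$ can be empty, see \S\ref{finite}. The isogeny in (d) need not be an isomorphism: see \S\ref{sharp}.)

The proof in \cite{KL} rests on Deligne's weak Lefschetz theorem for perverse sheaves. It also uses the finiteness theorem for \'etale cohomology, Weil's extension theorem, $\ell$-adic completions, and the Lang-N\'eron theorem for $A_h$. None of these is needed here. Our tools are Bertini's theorem, which is required for (a) in any case, the Lang-N\'eron theorem for $A$, and standard properties of abelian schemes and traces that \cite{KL} uses as well.

The method goes back to N\'eron (\cite{Neron}, \cite[\S11.1]{Serre}), who applied Hilbert's irreducibility theorem to covers defined by division points. The closest earlier work is that of R\"ossler \cite[Appendix B]{Rossler}. He replaces Hilbert's theorem by Bertini's and, using a group-theoretic lemma of N\'eron and Hrushovski, proves injectivity of specialisation to suitable curves when $k$ is algebraically closed and $C=0$. The comparison of components of degree one in Lemma~\ref{points} appears in the proof of Fakhruddin's \cite[Lemma 2.1]{Fakhruddin}. For related results on ranks, see \cite{Wazir} and \cite{Keller}.

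What we add is a direct treatment of the trace, in whose presence $A(K)$ need not be finitely generated. We work with a prime $\ell$ for which the geometric Lang-N\'eron group has no $\ell$-torsion. Both (c) and (d) then follow from one lifting property, \eqref{lift} below: it makes $\Ker\varphi$ divisible by $\ell$, and it bounds $\dim C_h$ by a count of $\ell$-torsion points.

\section{Auxiliary results}
We write ${}_mG$ for the kernel of multiplication by $m$ on $G$. On an abelian scheme, multiplication by an integer invertible on the base is finite \'etale \cite[\S7.3, Lemma 2]{BLR}. If $D$ is an abelian variety over an algebraically closed field $k$, then $D(k)$ is divisible and ${}_mD(k)$ is finite for all $m\geq1$, of order $m^{2\dim D}$ when $m$ is invertible in $k$ \cite[Theorem 8.2 and Remark 8.4]{Milne}. Irreducible schemes are non-empty by convention.

\begin{thm}[Bertini; see {\cite[Th\'eor\`eme 6.3 and Corollaire 6.11]{Jouanolou}}]\label{bertini}
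Let $Y$ be an irreducible variety over an algebraically closed field $k$, and let $f\colon Y\to\bP^n_k$ be a morphism with $\dim\overline{f(Y)}\geq2$. For all hyperplanes $H$ in a dense open subset of $\cP$, the scheme $f^{-1}(H)$ is irreducible of dimension $\dim Y-1$. If $Y$ is smooth and $f$ is an immersion, one may also require $f^{-1}(H)$ to be smooth.
\end{thm}

\begin{lem}\label{points}
Let $h\subset B$, $R$ and $E$ be as in the introduction. Let $U$ be an open subset of $B$ which meets $h$, and let $X\to U$ be finite \'etale. Assume that the inverse image of $h$ in each connected component of $X$ is irreducible. Then the specialisation map on points over $U$,
\[ X(K)=X(R)\longrightarrow X(E), \]
is bijective.
\end{lem}

\begin{proof}
We may suppose $X$ connected, say of degree $m$ over $U$. Then $X$ is integral, because it is smooth. The scheme $X\times_U(U\cap h)$ is also integral, because it is irreducible and \'etale over $U\cap h$. So $X_K$ and $X_E$ are the spectra of fields of degree $m$ over $K$ and $E$ respectively. The sets $X(K)$ and $X(E)$ are thus both empty if $m>1$, and both singletons if $m=1$.
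\end{proof}

\section{Proof of Theorem \ref{main}}
Until \S\ref{descent}, the field $k$ is algebraically closed.

As $\LN(A,K/k)$ is finitely generated, we can fix a prime $\ell\neq p$ for which it has no $\ell$-torsion. Then
\begin{equation}\label{tors}
{}_\ell A(K)={}_\ell C(k).
\end{equation}
As $C(k)$ is divisible, $A(K)/\ell A(K)$ is a quotient of $\LN(A,K/k)$, and so is finite. Let $S\subset A(K)$ be a set of representatives for it.

Spread $A$ out to an abelian scheme $\sA$ over a dense open subset $U\subset B$ \cite[Remark 20.9]{Milne}. Shrink $U$ so that the elements of $S$ extend to sections of $\sA$, and so that the finitely many non-zero elements of ${}_pA(K)$ extend to sections which vanish nowhere. (The second condition is empty in characteristic $0$.) For $s\in S$, let $X_s\subset\sA$ be the inverse image of the section $s$ under multiplication by $\ell$. It is finite \'etale over $U$.

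Apply Theorem~\ref{bertini} to $B$, to $U$, and to the connected components of the $X_s$; these components are finite in number, are irreducible, and map onto $U$. Let $\cU$ be the intersection of the resulting open subsets of $\cP$, and let $H\in\cU(k)$. Then $h=H\cap B$ satisfies (a). It meets $U$, whence (b). Moreover:
\begin{equation}\label{lift}
\begin{gathered}
\text{if $x\in A(K)$ and $z\in A_h(E)$ satisfy $\ell z=\varphi(x)$,}\\
\text{there is $y\in A(K)$ with $\ell y=x$ and $\varphi(y)=z$.}
\end{gathered}
\end{equation}
Indeed, write $x=s+\ell w$ with $s\in S$ and $w\in A(K)$. Then $z-\varphi(w)$ lies in $X_s(E)$. By Lemma~\ref{points} it equals $\varphi(y')$ for some $y'\in X_s(K)$, and we take $y=y'+w$.

\subsection{The map $\varphi$ is injective}\label{inj}
The group $N=\Ker\varphi$ is torsion-free. Indeed, the choice of $U$ excludes non-zero $p$-torsion. For a prime $q\neq p$, the scheme ${}_q\sA$ is finite \'etale over $U$, so an $R$-point of it with zero reduction is zero.

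Hence $N\cap C(k)=(\Ker\varphi_0)(k)$ is torsion-free. The abelian variety $(\Ker\varphi_0)^0_{\mathrm{red}}$ then has no $\ell$-torsion, so it is zero. Thus $N\cap C(k)$ is finite, and therefore zero.

It follows that $N$ embeds in $\LN(A,K/k)$, so it is free of finite rank. But \eqref{lift} with $z=0$ gives $N=\ell N$. Therefore $N=0$.

\subsection{The map $\varphi_0$ is an isogeny and $\psi$ is injective}\label{isog}
By \eqref{lift} with $x=0$, and then by \eqref{tors}, we have
\[ {}_\ell C_h(k)\subset{}_\ell A_h(E)=\varphi\bigl({}_\ell A(K)\bigr)=\varphi\bigl({}_\ell C(k)\bigr). \]
Counting elements gives $\dim C_h\leq\dim C$. By \S\ref{inj}, the kernel of $\varphi_0$ has only one $k$-point. So $\varphi_0$ is an isogeny with infinitesimal kernel, which is (d). Now $\varphi_0(k)$ is bijective and $\varphi$ is injective, so the snake lemma for \eqref{sp} shows that $\psi$ is injective. This proves (c).

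\subsection{End of proof}\label{descent}
Let $k$ be arbitrary, with algebraic closure $\kb$. We use two standard facts, valid for any abelian variety $A$ over a finitely generated regular extension $K$ of $k$ \cite[Theorem 6.8 and proof of Lemma 7.3]{Conrad}: the natural map $(\Tr_{K/k}A)_{\kb}\to\Tr_{K\kb/\kb}A_{K\kb}$ is an isomorphism, and the natural map $\LN(A,K/k)\to\LN(A_{K\kb},K\kb/\kb)$ is injective.

Spread $A$ out to an abelian scheme over a dense open subset $U_0\subset B$. Run the preceding argument over $\kb$, with $U$ inside $(U_0)_{\kb}$, to obtain a dense open subset $\cU'\subset\cP_{\kb}$. The image of $\cP_{\kb}\setminus\cU'$ in $\cP$ is closed and omits the generic point. Let $\cU$ be its complement.

If $H\in\cU(k)$, then $H_{\kb}\in\cU'(\kb)$. So $h$ satisfies (a), and it meets $U_0$, which gives (b). By the first fact, applied to $A$ and $A_h$, the formation of $\varphi_0$ commutes with extension to $\kb$, and (d) follows. Finally, Diagram \eqref{sp} maps to its analogue over $\kb$, injectively on the top row by the second fact, and (c) follows. \qed

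\subsection{Remark: finite fields}\label{finite}
We have used only two properties of the divisor $h$: it is smooth, and its inverse images in finitely many given irreducible $\kb$-varieties are irreducible. These varieties have dimension $d\geq 2$ and are quasi-finite over $\bP^n_{\kb}$.

Suppose that $k$ is finite, and let $h$ be cut out on $B$ by a homogeneous polynomial over $k$. As the degree tends to infinity, the proportion of polynomials for which $h$ is smooth of dimension $d-1$ tends to $\zeta_B(d+1)^{-1}>0$ \cite[Theorem 1.1]{Poonen}. The proportion with the second property tends to $1$ \cite[Theorem 1.6]{CP}. Hence (a)--(d) hold for a set of hypersurface sections of density $\zeta_B(d+1)^{-1}$, and in particular for some section of every sufficiently large degree. This confirms the expectation expressed after \cite[Theorem 1.1]{KL}.

\subsection{Remark: inseparability}\label{sharp}
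A variant of Moret-Bailly's construction \cite{MB} shows that ``isogeny'' cannot be replaced by ``isomorphism'' in (d). Let $k$ be algebraically closed of positive characteristic, and let $D$ be the cube of a supersingular elliptic curve, so that $\alpha_p^3\subset D$. Take $B=\bP^2_k$ and $U=\Spec k[u,v]\subset B$. Let $G\subset(\alpha_p^3)_U$ be the finite flat subgroup with equation $x_0+ux_1+vx_2=0$, and let $A$ be the generic fibre of $D_U/G$.

The kernel of the induced map $D\to C$ lies in $G_K$ after extension to $K$. So it is infinitesimal, and its Lie algebra vanishes because $1,u,v$ are linearly independent over $k$. Thus it is trivial, and $D=C$ since $\dim C\leq3$. Over a line $h$ with equation $a+bu+cv=0$, where $(b,c)\neq(0,0)$, the group $G$ contains the constant copy of $\alpha_p$ embedded by $t\mapsto(at,bt,ct)$. By the universal property of $C_h$, the map $\varphi_0$ factors through $D/\alpha_p$. So it is not an isomorphism for any line meeting $U$.

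\end{document}
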